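# Rigged configurations are tropical spectral data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the rigged configuration bijection of type $A_{n-1}^{(1)}$ is the tropicalization of a spectral transform, for every tensor product of Kirillov–Reshetikhin crystals. The string lengths are the valuations of the zeros of principal minors of a Lax matrix, and the riggings are the valuations of residues at those zeros. As consequences, we prove the conjecture of Lam, Pylyavskyy and Sakamoto that all the shapes are tropicalized ratios of cylindric loop Schur functions, and we solve their problem of lifting the riggings.

## 1. Introduction

The bijection $\Phi$ of Kerov–Kirillov–Reshetikhin and Kirillov–Schilling–Shimozono [KSS] sends a tensor product of rectangular tableaux to a rigged configuration. This consists of partitions $\nu^{(1)},\dots,\nu^{(n-1)}$, called shapes, with an integer rigging attached to each part. These are the action-angle variables of the box-ball system [KOSTY]. The map $\Phi$ is defined by a recursion that adds one box at a time.

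For products of one-row tableaux, Lam, Pylyavskyy and Sakamoto conjectured a closed formula for all the shapes [LPS, Conjecture 5.3]. They also asked for ratios of loop symmetric functions that tropicalize to the riggings [LPS, Problem 5.4].

**Previous results.** To our knowledge, the best results are the following.

- The conjecture is proved in [LPS] for the first shape $\nu^{(1)}$.
- Sakamoto [Sa1] expressed the shapes through energies of iterated combinatorial $R$-matrices. Frieden [Fr] lifted the $R$-matrix and the two-factor coenergy for arbitrary rectangles, with the conjecture as motivation, and left the conjecture open.
- Scrimshaw [Scr] conjectured a formula for the riggings of products of rows. He proved it for one factor, and proved its compatibility with time evolution and column splitting.
- Kuniba, Sakamoto and Yamada [KSY] gave a piecewise-linear formula for the inverse map $\Phi^{-1}$ for rows. For $n=2$ there are piecewise-linear and continuous descriptions of $\Phi$ [KOSTY, Ta].

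**New results.**

- Theorem A and Corollary B give closed formulas for all shapes and all riggings, for every $n$ and arbitrary rectangles. For rows, Corollary B solves Problem 5.4.
- Theorem C proves Conjecture 5.3 in full.
- Theorem D gives a subtraction-free formula for the riggings of products of rows. We make no claim about the particular formula conjectured in [Scr].

**Method.** Parts of our argument parallel work of Naito, Sagaki and Saito [NSS]. They unfold periodic data to type $A_\infty$ and take the tropical minors of [BFZ] over growing windows, where these stabilize. They then identify the result by checking compatibility with Kashiwara operators and using connectedness. Like them, we check compatibility with Kashiwara operators, here for the spectral data of a tensor product of tableaux, and Theorem D is the counterpart of their stabilized formula. A key ingredient is that the spectral transform preserves a logarithmic volume form. This rules out cancellation, even when string lengths coincide.

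## 2. Definitions and statements

Fix $n\ge2$. Write $[i,j]=\{i,\dots,j\}$ and $z_+=\max(z,0)$.

### 2.1. Paths and rigged configurations

For $1\le r<n$ and $s\ge0$, let $B^{r,s}$ be the crystal of semistandard tableaux with $r$ rows, $s$ columns and entries in $[1,n]$. We call $r$ the *height*. The highest weight element $u^{r,s}$ has row $i$ filled with $i$. A *path* is an element
$$p=b_1\otimes\cdots\otimes b_m,\qquad b_j\in B^{r_j,s_j}.$$
As in [LPS], we use Kashiwara's tensor convention. Factors with $s_j=0$ are called *empty*, and $\Phi$ ignores them.

For each color $a\in[1,n-1]$, the rigged configuration $\Phi(p)$ is a multiset of *strings* $(\nu_i^{(a)},J_i^{(a)})$, each consisting of a length and a rigging. Put $Q_k(\nu)=\sum_i\min(k,\nu_i)$ and $\nu^{(0)}=\nu^{(n)}=\emptyset$. The *vacancy numbers* are
$$P_k^{(a)}=\sum_{j:\,r_j=a}\min(k,s_j)+Q_k(\nu^{(a-1)})-2Q_k(\nu^{(a)})+Q_k(\nu^{(a+1)}).$$
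The *corigging* of a string $(k,J)$ of color $a$ is $P_k^{(a)}-J$.

The main proofs use only the following known facts about $\Phi$.

**(F1)** [DS, Sa2] Suppose $1\le a<n$ and $f_ap\ne0$. Adjoin a string $(0,0)$ of color $a$. Let $J_*$ be the smallest rigging of that color, and let $\ell$ be the greatest length with rigging $J_*$. Then $\Phi(f_ap)$ is obtained by replacing one string $(\ell,J_*)$ by $(\ell+1,J_*-1)$, keeping all other lengths and coriggings fixed.

**(F2)** The configurations $\Phi(u^{r,s}\otimes p)$ and $\Phi(p)$ have the same lengths and coriggings. This is immediate from the recursion; compare [KOSTY] and [Scr, §2.3]. Indeed, the recursion reads the factors from left to right, and $\Phi(u^{r,s})$ is empty. Each later step changes lengths and coriggings by a rule that depends on earlier factors only through the current lengths and coriggings.

**(F3)** [KSS] If $p$ is highest weight, meaning $e_ap=0$ for $1\le a<n$, then all vacancy numbers of $\Phi(p)$ are nonnegative.

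### 2.2. Lifts

Let $T_r$ be the torus of arrays $(x_{ic})$, with $1\le i\le r$ and $i\le c\le i+n-r$, whose row products $\prod_c x_{ic}$ all have the same value $\tau$. Its coordinates are $\tau$ and the $r(n-r)$ variables $\xi=(x_{ic})_{c>i}$. Put $T=\prod_jT_{r_j}$.

Let $\mathbb K$ be the field of complex Puiseux series in $q$, with valuation $\operatorname{val}$ and valuation ring $\mathcal O$. A *lift* of $p$ is a point $x\in T(\mathbb K)$ such that, in each factor, $\operatorname{val}x_{ic}$ is the number of letters $c$ in row $i$. In particular $\operatorname{val}\tau_j=s_j$.

For a nonzero Laurent polynomial $G=\sum g_uz^u$ over $\mathbb Q$, set
$$\operatorname{trop}G(v)=\min_{g_u\ne0}\langle u,v\rangle .$$
Extend this to ratios by subtraction. On subtraction-free expressions it is the usual substitution $(+,\times,\div)\mapsto(\min,+,-)$.

A tuple $z$ of elements of $\mathbb K^\times$ is *generic* if $\operatorname{val}G(z)=\operatorname{trop}G(\operatorname{val}z)$ for all such $G$. This holds whenever the leading coefficients of $z$ are algebraically independent over $\mathbb Q$. A *monomial point* of $T$ has coordinates $c_iq^{v_i}$, with $v_i\in\mathbb Z$ and with the $c_i\in\mathbb C$ algebraically independent. Every path has a monomial lift, and it is generic.

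### 2.3. The Lax matrix

For $x\in T_r$, define an $n\times n$ matrix $W_i$ as follows. Start with the identity and replace its diagonal block on $[i,i+n-r]$ by the upper bidiagonal matrix with diagonal entries $x_{ic}$ and superdiagonal entries $1$. Let $F$ consist of the first $r$ rows of the identity, and $E$ of its last $r$ columns. Put
$$A=W_1\cdots W_r,\qquad \zeta=(-1)^{n-r+1}\tau,$$
$$M(x;t)=A-\frac t\zeta\,E\,(FA^{-1}E)^{-1}F. \tag{1}$$
Lemma 3.1 shows that this is well defined. For $r=1$ it equals $\operatorname{diag}(x_{11},\dots,x_{1n})+\Lambda$, where
$$\Lambda=e_{12}+\dots+e_{n-1,n}+t\,e_{n1}$$
and the $e_{ij}$ are matrix units. This is the whirl of [LP]. For general $r$, (1) is a version of Frieden's matrix [Fr].

For $x\in T$, let $M=M_1\cdots M_m$ be the product of the matrices of the factors. Assume that
$$r_1+\dots+r_m=nd\quad\text{for an integer } d\ge1,$$
which can be arranged by inserting empty factors. Set
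$$I_a=[a+1,n],\qquad I_a^-=\{a\}\cup[a+2,n],\qquad \pi_a=\prod_j(t-\zeta_j)^{(r_j-a)_+}.$$
Writing $\Delta_{I,I'}$ for the minor with rows $I$ and columns $I'$, define
$$D_a=\frac{\Delta_{I_a,I_a}(M)}{\pi_a},\qquad R_a=\frac{\Delta_{I_a^-,I_a}(M)}{\pi_a},\qquad C_a=\frac{\Delta_{I_a,I_a^-}(M)}{\pi_a}.$$
We will see that these are polynomials in $t$, and that $D_a$ is monic of degree
$$d_a=\sum_j\gamma_{a,r_j},\qquad \gamma_{a,b}=\min(a,b)-\frac{ab}n.$$

Call $p$ *padded* if $n$ divides $\sum r_j$ and each $\nu^{(a)}$ has at most $d_a$ parts. By Lemma 6.3, the second condition holds whenever $p$ has at least $\binom n2$ empty factors of height one. So one padding works for all widths $s_j$ and all tableaux. For a padded path, we add strings $(0,0)$ until color $a$ has exactly $d_a$ strings.

### 2.4. Results

**Theorem A.** *Let $x$ be a generic lift of a padded path $p$. Then $D_a$ has simple nonzero roots $w_{a,i}$, and*
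$$\frac{R_a(t)}{D_a(t)}=\sum_{i=1}^{d_a}\frac{\rho_{a,i}}{1-t/w_{a,i}} \tag{2}$$
*with all $\rho_{a,i}\neq0$. The strings of color $a$ in $\Phi(p)$ are exactly the pairs*
$$(\operatorname{val}w_{a,i},\ \operatorname{val}\rho_{a,i}),\qquad 1\le i\le d_a.$$

For $k\ge0$, define rational functions $\sigma_{i,k}^{(a)}\in\mathbb Q(T)$ by the ratio of resultants
$$\frac{\operatorname{Res}_t(D_a,\ ztD_a'-t^kR_a)}{\operatorname{Res}_t(D_a,\ tD_a')}=\sum_{i=0}^{d_a}\sigma^{(a)}_{i,k}\,z^{d_a-i}.$$

**Corollary B.** *For padded $p$, the $i$-th smallest of the $d_a$ numbers $J_h^{(a)}+k\nu_h^{(a)}$ is*
$$\operatorname{trop}\bigl(\sigma_{i,k}^{(a)}/\sigma_{i-1,k}^{(a)}\bigr)(p).$$
*For a product of rows, the variables of the padding can be specialized so that this function is a ratio of loop symmetric functions of the original factors.*

The case $k=0$ lists the riggings in increasing order. Large values of $k$ recover which rigging belongs to which length. The choice of order matters: no rational function tropicalizes to the rigging of the longest string (Proposition 7.1).

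The remaining results concern products of rows, so all $r_j=1$. Fix $a$ and put $k=n-a$. For $r\ge0$, let $\lambda(a,r)$ be the partition with column lengths
$$(m-\delta_j)_+,\qquad \delta_j=r+a\Bigl\lfloor\frac{j+r-1}{k}\Bigr\rfloor,\qquad 1\le j\le k.$$
Thus $\lambda(a,0)=(k^m)$. Each later shape is obtained by removing the ribbon of $n$ boxes that contains the bottom row, or the whole rim if it has fewer than $n$ boxes.

A semistandard tableau $U$ of this shape, with entries in $[1,m]$, is *cylindric* if $U(i,k)\le U(i+a,1)$ whenever both cells exist. Following [LPS], write $x_e^{(c+e-1)}$ for the variable of the letter $c$ in $b_{m+1-e}$, with superscripts modulo $n$. The cylindric loop Schur function is
$$s_{a,r}=s^{(0)}_{\mathscr D_a(\lambda(a,r))}=\sum_{U\text{ cylindric}}\ \prod_{(i,j)}x_{U(i,j)}^{(i-j)}.$$

**Theorem C** (the Lam–Pylyavskyy–Sakamoto conjecture)**.** *For every product of rows $p$, padded or not, and all $r\geq0$,*
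$$\operatorname{trop}s_{a,r}(p)=\sum_{i>r}\nu_i^{(a)},$$
*where the parts are in decreasing order. Hence $\nu_r^{(a)}=\operatorname{trop}(s_{a,r-1}/s_{a,r})(p)$ for $r\ge1$.*

A *walk* is an integer sequence $z(0),\dots,z(m)$ with increments $0$ or $1$. A step with increment $1$ costs nothing. If step $j$ has increment $0$, it costs the number of letters of $b_j$ congruent to $z(j)$ modulo $n$. Two walks are *disjoint* if they never occupy the same position at the same time.

For $L\ge2i$, let $Y_L=I_a+n\,[0,L-1]$. Obtain $X_{i,L}$ from $Y_L$ by deleting its $i$ largest elements congruent to $a+1$ and adding $a,a+n,\dots,a+(i-1)n$. Let $\Theta_{i,L}$ be the minimum total cost of disjoint walks from $X_{i,L}$ to $Y_L$.

**Theorem D.** *Let $p$ be a padded product of rows. Order its strings $(\nu_h,J_h)$ of color $a$ by decreasing length, breaking ties by increasing rigging. For $0\le i\le d_a$ and $L\ge2i$,*
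$$\Theta_{i,L}=L|\nu|+\min_{h_1<\dots<h_i}\ \sum_{g=1}^i\bigl(J_{h_g}-(L+1-2g)\nu_{h_g}\bigr).$$
*Consequently, for $i\ge1$ and all sufficiently large $L$,*
$$J_i=\Theta_{i,L}-\Theta_{i-1,L}+(L+1-2i)\nu_i.$$

## 3. Properties of the Lax matrix

**Lemma 3.1.** *For a single factor $x=(\xi,\tau)\in T_r$, the following hold.*

1. *The entries of $M$ lie in $\mathbb Q[\xi^{\pm1},\tau,t]$. The first $r$ rows have degree at most one in $\tau$, and the other rows do not involve $\tau$.*
2. *$M=\Lambda^r+\sum_{0\le k<r}H_k\Lambda^k$, with $H_k$ diagonal and independent of $t$.*
3. *$\det M=\pm(t-\zeta)^r$. The subspace $V(\xi)=\operatorname{im}M(\zeta)$ has codimension $r$ and does not depend on $\tau$.*
4. *The map $\xi\mapsto V(\xi)$ is birational onto $\operatorname{Gr}(n-r,n)$.*
5. *If $x'$ has the same $\tau$ and $A(x')=yA(x)y'$ with $y,y'$ lower unitriangular, then $M(x')=yM(x)y'$.*

*Proof.* For fixed $\xi$, the parameter $\tau$ occurs in $W_i$ only as a scalar on column $i$. This scaling commutes with $W_j$ for $j>i$. Hence
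$$A=A|_{\tau=1}\operatorname{diag}(\tau 1_r,1_{n-r}).$$

For $i\le r$, row $i$ of $A^{-1}$ equals row $i$ of $W_i^{-1}\cdots W_1^{-1}$. Row $i$ of $W_i^{-1}$ ends in column $i+n-r$ with the entry $(-1)^{n-r}/\tau=-1/\zeta$, and the remaining factors affect only earlier columns. Therefore $U=-\zeta FA^{-1}E$ is lower unitriangular and independent of $\tau$, and
$$M=A+tEU^{-1}F.$$
This proves part 1. The bidiagonal factorization gives $A_{ij}=0$ unless $0\le j-i\le r$, and $A_{i,i+r}=1$. Together with the unitriangularity of $U^{-1}$, this proves part 2.

Applying $\det(1-XY)=\det(1-YX)$ to (1) gives $\det M=\tau^r(1-t/\zeta)^r$. Also $FA^{-1}M(\zeta)=0$. The last $n-r$ columns of $M$ are those of $A$. They span $\ker FA^{-1}$ and do not involve $\tau$. This proves part 3.

The annihilator of $V(\xi)$ is the row space of $FA^{-1}$. Since $U$ is unitriangular, the vectors in that space supported on $[1,n-r+1]$ form a line. It is spanned by the first row, whose entries are $(-1)^{c-1}/(x_{11}\cdots x_{1c})$. So $V(\xi)$ determines $W_1$ at $\tau=1$. Multiplying the row space by $W_1$ and dropping the first coordinate gives the same construction for $(n-1,r-1)$. By induction, $\xi\mapsto V(\xi)$ is injective. Both varieties have dimension $r(n-r)$, which proves part 4.

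For lower unitriangular $y$, we have $yE=Ey_E$ and $Fy=y_FF$, where $y_E$ and $y_F$ are the last and first diagonal $r\times r$ blocks of $y$. Substitution in (1) proves part 5. ∎

The matrix $\Lambda$ normalizes diagonal matrices, and $\Lambda^{-1}$ tends to a strictly lower triangular matrix as $t\to\infty$. So any product $N$ of Lax matrices of total height $h$ satisfies
$$N(0)\text{ is upper triangular},\qquad \lim_{t\to\infty}\Lambda^{-h}N\text{ is lower unitriangular}. \tag{3}$$
Since $\Lambda^{nd}=t^d$, the full product $M$ has degree $d$, with lower unitriangular leading coefficient.

As $M_j(\zeta_j)$ has rank $n-r_j$, each minor of $M_j$ of size $n-a$ is divisible by $(t-\zeta_j)^{(r_j-a)_+}$. By Cauchy–Binet, $D_a,R_a,C_a\in\mathbb Q[T][t]$. By (3), $D_a$ is monic of degree $d_a$, $\deg R_a<d_a$, and $D_a(0)$ is a Laurent monomial. Also $D_0=D_n=1$.

Apply the Desnanot–Jacobi identity to the block of $M$ on $[a,n]$ and divide by $\pi_a^2$. This gives
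$$-R_aC_a\equiv D_{a-1}D_{a+1}\prod_{j:\,r_j=a}(t-\zeta_j)\pmod{D_a}. \tag{4}$$
Finally, $\sum_a\gamma_{a,r}=r(n-r)/2$, so
$$\dim T=m+2\sum_ad_a. \tag{5}$$

## 4. The spectral data are generic

Zeros of principal minors and residues at them are familiar coordinates on monopole spaces [GKLO]. The bordering argument in the next proof is modeled on Gelfand–Zeitlin theory [KW].

**Lemma 4.1.** *The $\zeta_j$ and the coefficients of $1,t,\dots,t^{d_a-1}$ in all $D_a$ and $R_a$ are algebraically independent on $T$.*

*Proof.* Work over $\mathbb C$. Consider tuples of distinct numbers $\zeta_j$ and subspaces $V_j\subset\mathbb C^n$ of codimension $r_j$. The module
$$\mathcal L=\{v\in\mathbb C[t]^n:\ v(\zeta_j)\in V_j\text{ for all }j\}$$
has codimension $nd$. Let $\mathcal W$ be the open set of tuples for which $\mathcal L$ contains no nonzero vector of degree less than $d$.

On $\mathcal W$ there is a unique monic matrix polynomial $N$ of degree $d$ with columns in $\mathcal L$, and it depends regularly on the tuple. Since $\deg\det N=nd$, we have $\operatorname{im}N(\zeta_j)=V_j$. Conversely, suppose $N$ is monic of degree $d$ with corank $r_j$ at $\zeta_j$. By comparing codimensions, its columns generate the corresponding module $\mathcal L$. So $N$ comes from a point of $\mathcal W$.

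Multiplying $M$ on the right by the inverse of its leading coefficient defines a rational map $T\dashrightarrow\mathcal W$, and does not change $D_a$ or $R_a$. Under this map,
$$V_j=M_1(\zeta_j)\cdots M_{j-1}(\zeta_j)V(\xi_j).$$
By Lemma 3.1(4), the map is dominant. It therefore suffices to realize general data $(\zeta_j,D_a,R_a)$ by such a matrix $N$.

Assume that the $\zeta_j$ and all roots of all $D_a$ are distinct, and that $R_a$ is coprime to $D_a$. Put $\widetilde D_a=\pi_aD_a$. We construct the lower right blocks $N_a$, indexed by $I_a$, by descending induction. Each will be monic of degree $d$ with determinant $\widetilde D_a$, and its corank at every point will equal the order of vanishing of $\widetilde D_a$. Start with $N_{n-1}=(D_{n-1})$.

Suppose $N_a$ is given, with $a\ge1$. By the Smith normal form, $N_a^{-1}$ has simple poles, and its residue at $\lambda$ has image $\ker N_a(\lambda)$ and kernel $\operatorname{im}N_a(\lambda)$.

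For a row vector $g(t)$ of degree less than $d$, the restrictions $g(\lambda)|_{\ker N_a(\lambda)}$ can be prescribed arbitrarily. Indeed, if they all vanish, then $gN_a^{-1}$ has no poles and vanishes at infinity, so $g=0$. Both spaces have dimension $d(n-a)$, so the restriction map is bijective. The same holds for column vectors and cokernels.

At a root $w$ of $D_a$, write the residue of $N_a^{-1}$ as $vu^{\mathsf T}$. The first entry $u_1$ is nonzero, because the upper left entry of $N_a^{-1}$ is $\widetilde D_{a+1}/\widetilde D_a$. Choose a row $g$ and a column $h$, of degree less than $d$, such that $gN_a^{-1}$ and $N_a^{-1}h$ are regular at every $\zeta_j$, and such that at every root $w$,
$$(g(w)v)\,u_1=\operatorname*{res}_w\frac{R_a}{D_a}\ne0,\qquad (g(w)v)(u^{\mathsf T}h(w))=-\operatorname*{res}_w\frac{\widetilde D_{a-1}}{\widetilde D_a}.$$
Then the first entry of $gN_a^{-1}$ is $R_a/D_a$. Moreover, $e=\widetilde D_{a-1}/\widetilde D_a+gN_a^{-1}h$ is a monic polynomial of degree $d$. Set
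$$N_{a-1}=\begin{pmatrix}e&g\\h&N_a\end{pmatrix}=\begin{pmatrix}1&gN_a^{-1}\\0&1\end{pmatrix}\begin{pmatrix}\widetilde D_{a-1}/\widetilde D_a&0\\0&N_a\end{pmatrix}\begin{pmatrix}1&0\\N_a^{-1}h&1\end{pmatrix}.$$
Its determinant is $\widetilde D_{a-1}$. The outer factors are regular at $\zeta_j$, so its corank there is $(r_j-a+1)_+$. All other zeros of the determinant are simple. Finally, Cramer's rule gives $\Delta_{I_a^-,I_a}(N_{a-1})=\pi_aR_a$. Thus $N_0$ realizes the data. ∎

At a generic point, therefore, the roots $w_{a,i}$ are simple and nonzero, and (2) holds with
$$\rho_{a,i}=-\frac{R_a(w_{a,i})}{w_{a,i}D_a'(w_{a,i})}\ne0. \tag{6}$$

**Proposition 4.2.** *At a monomial point of $T$, the leading coefficients of all the $\zeta_j,w_{a,i},\rho_{a,i}$ are algebraically independent over $\mathbb Q$. At any generic point of $T$, the tuple $(\zeta,w,\rho)$ is generic.*

*Proof.* Let $z_1,z_2,\dots$ be the coordinates of $T$. Let $\widetilde T$ be the normalization of $T$ in the splitting field of the $D_a$. By (5), we can write
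$$\omega:=\bigwedge_jd\log\zeta_j\wedge\bigwedge_{a,i}\bigl(d\log w_{a,i}\wedge d\log\rho_{a,i}\bigr)=\mathcal J\bigwedge_kd\log z_k.$$
The form $\omega$ is invariant under permutations of the roots of each $D_a$, so $\mathcal J\in\mathbb Q(T)$. By Lemma 4.1, $\mathcal J\ne0$.

*Step 1: $\mathcal J$ is a Laurent polynomial.* By (6), we may replace $\rho_{a,i}$ by $R_a(w_{a,i})$ in $\omega$. Work at the generic point of a prime divisor $Z\subset\widetilde T$, with uniformizer $\varpi$. All $\zeta_j$ and $w_{a,i}$ are units there. If all $R_a(w_{a,i})$ are units too, then $\omega$ is regular.

Otherwise, (4) shows that two different members $w,w'$ of the list $(\zeta_j,w_{a,i})$ agree on $Z$. Then $\omega$ contains the factor
$$d\log w\wedge d\log w'=d\log w\wedge d\log(w'/w),$$
and $d\log(w'/w)=h\,d\varpi+\varpi\beta$ with $h$ and $\beta$ regular. The wedge product of all the forms $d\log R_a(w_{a,i})$ equals $\beta_0+(d\varpi/\varpi)\wedge\beta_1$, with $\beta_0,\beta_1$ regular. So $\omega$ is again regular.

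Suppose $\mathcal J$ had a pole along a prime divisor of $T$. Along a divisor above it, of ramification index $\epsilon$, the order of $\omega$ would be at most $-\epsilon+(\epsilon-1)<0$. Hence $\mathcal J$ is regular on $T$.

*Step 2: $\mathcal J$ is constant.* Take a monomial point $z_k=c_kq^{v_k}$. Every element algebraic over $\mathbb Q(z)$ is a Puiseux series with coefficients in $\overline{\mathbb Q(c)}$. The derivation $z_k\partial/\partial z_k$ acts on it by applying $c_k\partial/\partial c_k$ to each coefficient. Thus its logarithmic derivative lies in $\mathcal O$, and reduces to the logarithmic derivative of its leading coefficient.

Since $\mathcal J$ is a determinant of logarithmic derivatives, $\operatorname{trop}\mathcal J(v)\ge0$ for every integer vector $v$. A Laurent polynomial with this property is constant.

*Step 3: conclusion.* Reduce this determinant modulo the maximal ideal of $\mathcal O$. The logarithmic Jacobian of the leading coefficients of $(\zeta,w,\rho)$ with respect to $c$ is the nonzero constant $\mathcal J$. So these coefficients are algebraically independent. The same argument applies to rational exponents $v_k$.

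Two generic points with the same coordinate valuations induce the same valuation on $\mathbb Q(T)$. All extensions of that valuation to the splitting field are Galois conjugate. This proves the second assertion. ∎

The last paragraph also shows that the multiset
$$S_a(p)=\{(\operatorname{val}w_{a,i},\operatorname{val}\rho_{a,i})\}_{i}$$
does not depend on the generic lift of $p$. We call its elements strings, and define vacancy numbers and coriggings for $S(p)=(S_a(p))_a$ as in §2.1.

By Proposition 4.2, any two different members $w,w'$ of the list $(\zeta_j,w_{a,i})$ satisfy
$$\operatorname{val}(w-w')=\min(\operatorname{val}w,\operatorname{val}w'). \tag{7}$$
Let $\nu$ be the multiset of lengths in $S_a(p)$, and let $w$ be a root of $D_a$ of valuation $k$. Then $\operatorname{val}(wD_a'(w))=Q_k(\nu)$. By (4), (6) and (7), the string of $w$ has
$$\text{rigging}=\operatorname{val}R_a(w)-Q_k(\nu),\qquad \text{corigging}=\operatorname{val}C_a(w)-Q_k(\nu). \tag{8}$$

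## 5. Kashiwara operators

Fix a color $a$, and put $y(\alpha)=1+\alpha e_{a+1,a}$. The next lemma is the geometric crystal operator of Berenstein and Kazhdan [BK] in our coordinates.

**Lemma 5.1.** *Suppose $f_ap\ne0$. Let $x$ be a monomial lift of $p$ with positive coefficients. Let $\kappa=\kappa_0q$, with $\kappa_0>0$ transcendental over those coefficients, and put*
$$\alpha=(\kappa-1)D_a(0)/R_a(0).$$
*There is a generic lift $x^\sharp$ of $f_ap$ such that $M(x^\sharp)=y(\alpha)M(x)y(\beta)$ for some $\beta\in\mathbb K$.*

*Proof.* Write $M(0)=W^{(1)}\cdots W^{(nd)}$, with one bidiagonal matrix for each tableau row. Let the block of $W^{(k)}$ on $\{a,a+1\}$ be $\left(\begin{smallmatrix}g_k&\eta_k\\0&h_k\end{smallmatrix}\right)$, where $\eta_k\in\{0,1\}$. Put
$$\theta_k=\frac{g_1\cdots g_{k-1}}{h_1\cdots h_k},\qquad Z_k=\kappa\sum_{j\le k}\eta_j\theta_j+\sum_{j>k}\eta_j\theta_j.$$
Then $R_a(0)/D_a(0)=M(0)_{a,a+1}/M(0)_{a+1,a+1}=Z_0$.

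Direct multiplication gives $y(u)W^{(k)}=W^{(k)\sharp}y(u')$, where $W^{(k)\sharp}$ differs from $W^{(k)}$ only in two diagonal entries:
$$h_k^\sharp=h_k+\eta_ku,\qquad g_k^\sharp=g_kh_k/h_k^\sharp,\qquad u'=ug_k/h_k^\sharp.$$
Push $y(\alpha)$ through all the factors. The $(a+1,a+1)$ entry of the $k$-th partial product is multiplied by $1+\alpha\sum_{j\le k}\eta_j\theta_j=Z_k/Z_0$. Hence
$$h_k^\sharp=h_kZ_k/Z_{k-1},\qquad g_k^\sharp=g_kZ_{k-1}/Z_k. \tag{9}$$
Row products are preserved, so (9) defines a point $x^\sharp\in T(\mathbb K)$. Lemma 3.1(5) gives the matrix identity.

As a classical crystal element, a tableau is the tensor product of its rows from top to bottom. By the tensor product rule, $f_a$ changes an $a$ to an $a+1$ in the last row $k_*$ that minimizes $\operatorname{val}\theta_k$. Since $f_ap\ne0$, both letters are allowed in that row, so $\eta_{k_*}=1$. It follows that $\operatorname{val}(Z_k/Z_0)$ is $0$ for $k<k_*$ and $1$ for $k\ge k_*$. Thus $x^\sharp$ lifts $f_ap$.

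The value of $Z_0$ at $x^\sharp$ is $Z_0/\kappa$. So the same construction at $x^\sharp$, with $\kappa^{-1}$ in place of $\kappa$, uses $-\alpha$ and returns $x$. The formulas (9) are subtraction-free, so no leading terms cancel in either direction. The leading coefficients of $x$ are therefore rational functions of $\kappa_0$ and those of $x^\sharp$. By transcendence degree, the leading coefficients of the coordinates of $x^\sharp$ are algebraically independent. ∎

**Proposition 5.2.** *Suppose $f_ap\ne0$ and $S_a(p)$ consists of pairs of integers. Let $J_*$ be its smallest rigging, and $\ell$ the greatest length with that rigging. Then $S(f_ap)$ is obtained from $S(p)$ by replacing one string $(\ell,J_*)$ of color $a$ by $(\ell+1,J_*-1)$, keeping all other lengths and coriggings fixed.*

*Proof.* Use the lifts of Lemma 5.1. The matrix $M$ changes by adding a multiple of row $a$ to row $a+1$, and a multiple of column $a+1$ to column $a$. For $b\ne a$, neither $D_b$ nor $C_b$ changes. By (8), this settles the colors $b\ne a$.

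For color $a$, drop the subscript and write $S_a(p)=\{(\nu_i,J_i)\}$. Mark the data of $x^\sharp$ by $\sharp$. We have
$$D^\sharp=D+\alpha R,\qquad R^\sharp=R,\qquad \alpha=\frac{\kappa-1}{\sum_i\rho_i}.$$
Proposition 4.2 gives $\operatorname{val}\alpha=-J_*$.

*Lengths.* From (2),
$$\frac{D^\sharp(t)}{D(t)}=\frac1{\sum_i\rho_i}\sum_i\rho_i\,\frac{t-\kappa w_i}{t-w_i}.$$
Evaluate at $t=t_0q^k$, with $k\in\mathbb Q$ and $t_0$ transcendental over all the leading coefficients involved. By Proposition 4.2, there is no cancellation in the sums. With $\chi(z)=\min(1,z_+)$, we obtain
$$Q_k(\nu^\sharp)-Q_k(\nu)=\min_i\bigl(J_i-J_*+\chi(k-\nu_i)\bigr)=\chi(k-\ell). \tag{10}$$
The last equality holds because terms with $J_i>J_*$ are at least $1$. The function $k\mapsto Q_k(\nu^\sharp)$ determines $\nu^\sharp$. Hence $\nu^\sharp$ is $\nu$ with one $\ell$ replaced by $\ell+1$.

*Riggings.* Define
$$\epsilon_{ij}=\operatorname{val}(w_i-w_j^\sharp)-\min(\nu_i,\nu_j^\sharp)\ge0.$$
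This is finite, since $D$ and $R$ are coprime. It is positive exactly when $w_i$ and $w_j^\sharp$ have the same leading term. By (7), applied to both lifts, the pairs with $\epsilon_{ij}>0$ form a partial matching.

Put $\epsilon_i=\sum_j\epsilon_{ij}$ and $\epsilon_j^\sharp=\sum_i\epsilon_{ij}$. The multisets $\{(\nu_i,\epsilon_i)\}$ and $\{(\nu_j^\sharp,\epsilon_j^\sharp)\}$ then have the same elements with positive second coordinate. By the result on lengths, the second multiset is obtained from the first by replacing one $(\ell,0)$ by $(\ell+1,0)$.

Take valuations in the identities $D^\sharp(w_i)=\alpha R(w_i)$ and $D(w_j^\sharp)=-\alpha R(w_j^\sharp)$. Using (8) and (10), we get
$$J_i=J_*+\chi(\nu_i-\ell)+\epsilon_i,\qquad J_j^\sharp=J_*-\chi(\nu_j^\sharp-\ell)+\epsilon_j^\sharp.$$
So $(\ell,J_*)$ becomes $(\ell+1,J_*-1)$, and every other string $(k,J)$ becomes $(k,J-2\chi(k-\ell))$. The vacancy number $P_k^{(a)}$ also drops by $2\chi(k-\ell)$, so the other coriggings are unchanged. ∎

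## 6. Highest weight factors and the proof of Theorem A

**Lemma 6.1.** *Suppose the first factor of $p$ is $u^{r,s}$. Replacing it by the empty factor $u^{r,0}$ does not change the lengths or coriggings in $S(p)$.*

*Proof.* The two paths have monomial lifts that differ only in $\tau_1$. By Lemma 3.1(1), a minor of $M_1$ with rows $I_a$ has degree at most $(r-a)_+$ in $\tau_1$. It is divisible by $(t-\zeta_1)^{(r-a)_+}$, and $\zeta_1=\pm\tau_1$. The quotient is therefore independent of $\tau_1$. By Cauchy–Binet, so are $D_a$ and $C_a$. Now apply (8). ∎

**Lemma 6.2.** *Suppose an empty factor immediately precedes a factor $u^{r,s}$ with $s>0$. Interchanging them does not change $S(p)$.*

*Proof.* Take a monomial lift. Write the coordinates of the two factors as $(\eta,\tau_0)$ and $(\xi,\tau_1)$. Here $\eta,\tau_0,\xi$ are complex and $\operatorname{val}\tau_1=s$. Keep $\tau_0,\tau_1$ fixed, and write the two Lax matrices as $M_0(\eta;t)$ and $M_1(\xi;t)$. A bar denotes reduction modulo the maximal ideal of $\mathcal O$.

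Since $\zeta_1-\zeta_0$ is a unit, $M_0(\eta;\zeta_1)\in GL_n(\mathcal O)$. Its reduction is defined over $\mathbb Q(\eta,\tau_0)$, and $V(\xi)$ is a generic point of the Grassmannian over that field. So the reduction of $M_0(\eta;\zeta_1)V(\xi)$ is also a generic point. By Lemma 3.1(4), there is $\xi'$ with unit coordinates such that
$$V(\xi')=M_0(\eta;\zeta_1)V(\xi),\qquad \mathbb Q(\eta,\tau_0,\bar\xi')=\mathbb Q(\eta,\tau_0,\xi).$$

Similarly, $M_1(\xi';\zeta_0)\in GL_n(\mathcal O)$. Its reduction is defined over $\mathbb Q(\bar\xi',\tau_0)$, and $\eta$ is algebraically independent over that field. So there is $\eta'$ with unit coordinates such that
$$V(\eta')=M_1(\xi';\zeta_0)^{-1}V(\eta),\qquad \mathbb Q(\bar\eta',\tau_0,\bar\xi')=\mathbb Q(\eta,\tau_0,\bar\xi').$$
Thus $(\xi',\tau_1)$ and $(\eta',\tau_0)$, together with the other factors, form a generic lift of the interchanged path.

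Put $N=M_0(\eta)M_1(\xi)$ and $N'=M_1(\xi')M_0(\eta')$. By construction, they have the same image at $t=\zeta_0$ and the same image at $t=\zeta_1$. By Lemma 3.1(3) and a comparison of codimensions, the columns of each generate the module of polynomial vectors whose values at $\zeta_0,\zeta_1$ lie in these images. Hence $N^{-1}N'$ is polynomial in $t$.

By (3), $N^{-1}N'$ has a lower unitriangular limit at infinity and is upper triangular at $0$. It is therefore the identity. The two lifts have the same matrix $M$. ∎

**Proof of Theorem A.** It remains to prove that $S(p)=\Phi(p)$ for padded $p$. We use induction on the number of nonempty factors, for all sequences of heights at once.

If all factors are empty, a monomial lift has complex coordinates. All $w_{a,i}$ and $\rho_{a,i}$ then lie in $\mathbb C^\times$, so all strings are $(0,0)$, as required.

For the inductive step, first let $p$ be highest weight. Its first nonempty factor is then some $u^{r,s}$. By Lemma 6.2, we may move it to the front. Let $p_0$ be obtained by replacing it with $u^{r,0}$. By (F2), $p_0$ is padded, so $S(p_0)=\Phi(p_0)$. Lemma 6.1 and (F2) show that $S(p)$ and $\Phi(p)$ have the same lengths and coriggings. Hence they are equal.

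Every other path is obtained from a highest weight path by a sequence of operators $f_a$. By (F1), the number of parts of a shape never decreases along this sequence. So if the last path is padded, all of them are.

Suppose then that $S(p)=\Phi(p)$ and that $f_ap$ is padded. If (F1) selects the adjoined string $(0,0)$, then $\nu^{(a)}$ has fewer than $d_a$ parts, so $S_a(p)$ contains such a string. In every case, therefore, (F1) and Proposition 5.2 select the same string and make the same change. Thus $S(f_ap)=\Phi(f_ap)$. ∎

We next justify the uniform padding.

**Lemma 6.3.** *If $p$ has at least $\binom n2$ empty factors of height one, then the number $\ell_a$ of parts of $\nu^{(a)}$ is at most $d_a$.*

*Proof.* For large $s$, the path $u^{1,s}\otimes\cdots\otimes u^{n-1,s}\otimes p$ is highest weight. It has the same shapes as $p$, by (F2). The inequalities $P_1^{(a)}\ge0$ from (F3) read
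$$2\ell_a-\ell_{a-1}-\ell_{a+1}\le1+\#\{j:r_j=a,\ s_j>0\}.$$
The inverse Cartan matrix is $(\gamma_{a,b})$, and its entries are positive. Hence
$$\ell_a\le\frac{a(n-a)}2+\sum_{s_j>0}\gamma_{a,r_j}.$$
The empty factors contribute at least $\binom n2\frac{n-a}n\ge\frac{a(n-a)}2$ to $d_a$. ∎

**Proof of Corollary B.** By (6), the ratio of resultants equals $\prod_h(z+\rho_{a,h}w_{a,h}^k)$. So $\sigma_{i,k}^{(a)}$ is the $i$-th elementary symmetric function of the $\rho_{a,h}w_{a,h}^k$. By Proposition 4.2 and Theorem A, its valuation is the sum of the $i$ smallest numbers $J_h^{(a)}+k\nu_h^{(a)}$.

For rows, put the padding at the right end. The coefficients of the product of the original Lax matrices are the loop elementary symmetric functions [LP]. So $\sigma_{i,k}^{(a)}$ is a ratio of polynomials in these functions and the padding variables.

Expand the numerator and denominator in the variables of the original factors. Specialize the padding variables to positive rational numbers at which none of the finitely many nonzero coefficients vanishes. The padding variables have tropical value $0$, so this preserves the tropicalization for every $p$. ∎

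## 7. Products of rows

Now all $r_j=1$, so $\pi_a=1$ for $a\ge1$. Unfold $M$ to the periodic $\mathbb Z\times\mathbb Z$ matrix
$$\widehat M_{b+nh,\ b'+nh'}=[t^{h'-h}]M_{bb'}\qquad(b,b'\in[1,n]).$$
Unfolding is multiplicative, and each factor becomes bidiagonal. By the Lindström–Gessel–Viennot lemma, the minors of $\widehat M$ are generating functions of disjoint walks. Their valuations at a generic lift are minimum costs.

**Proof of Theorem C.** Recall that $k=n-a$.

*Step 1: prepending $N$ empty rows does not change $\operatorname{trop}s_{a,r}$.* Let $\lambda$ and $\mu$ be the shapes for $m$ and $m+N$ factors. Entries at most $m$ keep their costs, and entries greater than $m$ cost nothing.

A column of a tableau of shape $\mu$ has at most $N$ entries greater than $m$. So restricting a cylindric tableau from $\mu$ to $\lambda$ gives a cylindric tableau with entries at most $m$. Its cost is no greater, since all costs are nonnegative.

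Conversely, extend a cylindric tableau of shape $\lambda$ by placing $m+i-\lambda_j'$ in each cell $(i,j)$ of $\mu/\lambda$, where $\lambda'_j$ is the length of column $j$. The new entries lie in $[m+1,m+N]$. The extension is semistandard and cylindric, because
$$\lambda_1'\ge\dots\ge\lambda_k'\ge\lambda_1'-a.$$
Its cost is unchanged. This proves Step 1, so we may assume that $p$ is padded, $m=nd$, and $r\le d_a=dk$.

*Step 2: $[t^r]D_a=\pm s_{a,r}$.* This is a case of the cylindric Lindström lemma (see [LP, BFPS]); we give the argument. Expand $D_a$ by Cauchy–Binet. Since $k<n$, each nonzero $k\times k$ minor of a factor is a single term. It describes $k$ particles on $\mathbb Z/n$, each of which stays or moves forward by one, without collision. A move from $n$ to $1$ contributes $(-1)^{k-1}t$.

Thus $[t^r]D_a$ is, up to one overall sign, the generating function of periodic families of disjoint walks that begin and end in $I_a+n\mathbb Z$ and make $r$ such moves per period. List this set in decreasing order as
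$$z_j=n+1-j-a\lfloor(j-1)/k\rfloor,\qquad j\in\mathbb Z.$$
The walk ending at $z_j$ begins at $z_{j+r}$. For $1\le j\le k$, it therefore moves $\delta_j\le m$ times.

Fill column $j$ of a tableau $U$ with the indices $e$ such that this walk stays put at step $m+1-e$. If $u_j(e)$ counts the entries at most $e$ in that column, the position of the walk at time $m-e$ is $n+1-j-e+u_j(e)$. Disjointness of the periodic family is equivalent to
$$u_1(e)\ge\dots\ge u_k(e)\ge u_1(e)-a\qquad\text{for all }e.$$
This says exactly that $U$ is semistandard and cylindric.

An entry $U(i,j)=e$ records a stay at position $n+1-j-e+i$ in the factor $b_{m+1-e}$. Its weight is $x_e^{(i-j)}$. This proves Step 2.

*Step 3.* The same coefficient is, up to sign, the elementary symmetric function of degree $d_a-r$ in the $w_{a,i}$. By Proposition 4.2 and Theorem A, its valuation is the sum of the $d_a-r$ smallest lengths, which is $\sum_{i>r}\nu_i^{(a)}$. ∎

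**Proof of Theorem D.** Take a generic lift and drop the subscript $a$. By (2),
$$R/D=\sum_{j\ge0}c_jt^j,\qquad c_j=\sum_h\rho_hw_h^{-j}.$$
Let $N$ be the block of $M$ on $I_a$. Restricted to the columns $Y_L$, row $b+nh$ of $\widehat M$ is the coefficient vector of $t^hM_{b,I_a}$ modulo $t^L$.

Right multiplication by $N^{-1}$ is an automorphism of $(\mathbb K[t]/t^L)^{n-a}$ with determinant $D(0)^{-L}$. For $b\in I_a$, it sends $M_{b,I_a}$ to a unit vector. It sends $M_{a,I_a}$ to a vector with first entry $R/D$. Expanding along the unit rows gives
$$\Delta_{X_{i,L},Y_L}(\widehat M)=\pm D(0)^L\det\bigl(c_{L-2i+1+u+v}\bigr)_{0\le u,v<i}.$$
By Cauchy–Binet and the Vandermonde formula, this Hankel determinant equals
$$\sum_{|H|=i}\ \prod_{h\in H}\rho_hw_h^{-(L-2i+1)}\prod_{\substack{h<h'\\h,h'\in H}}\bigl(w_h^{-1}-w_{h'}^{-1}\bigr)^2.$$

Different subsets $H$ give different monomials in $\rho$. By Proposition 4.2, the valuation of the sum is the minimum valuation of its summands. By Theorem A, the summand for $H=\{h_1<\dots<h_i\}$ has valuation
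$$\sum_g\bigl(J_{h_g}-(L+1-2g)\nu_{h_g}\bigr).$$
Since $\operatorname{val}D(0)=|\nu|$, the first formula follows.

For large $L$, a minimizing subset must have the greatest possible total length, so $\nu_{h_g}=\nu_g$ for all $g$. Among such subsets, $H=[1,i]$ has the least total rigging. Subtracting the formulas for $i$ and $i-1$ proves the second assertion. ∎

Finally, we show that the auxiliary parameter $L$ cannot be eliminated when strings are ordered by length.

**Proposition 7.1.** *Already for $n=2$ and products of four rows, no rational function tropicalizes to the rigging of the longest string.*

*Proof.* Consider $p=2^\alpha\otimes1^\beta\otimes1^\beta\otimes2^\gamma$, with $\beta\ge\alpha,\gamma\ge1$. In the recursion for $\Phi$ [LPS, §3.3], a letter $2$ extends the longest string of corigging zero, and the extended string is given corigging zero. A letter $1$ changes no string.

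The first factor creates the string $(\alpha,-\alpha)$. While the last factor is read, its vacancy number is nonnegative, so its corigging is positive. The last factor therefore creates a second string. The result is
$$\Phi(p)=\{(\alpha,-\alpha),\ (\gamma,\gamma-\min(\alpha,\gamma))\}.$$

Take $\alpha\ge2$ and $\beta=\alpha+1$. As $\gamma$ changes from $\alpha-1$ to $\alpha+1$, the rigging of the longest string changes from $-\alpha$ to $1$. It is thus not a Lipschitz function of the letter multiplicities. The tropicalization of any nonzero rational function is Lipschitz. ∎
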